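\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title[The determinant estimate for Brownian motion in random scenery]
{A short proof of the determinant estimate for Brownian motion in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random scenery; local time; Gram determinant; second moment method}

\begin{document}

\begin{abstract}
Let $L_t$ be the local time of a linear Brownian motion, seen as an element of $L^2(\RR)$, and let $\D$ be the Gram determinant of $L_{T_1},\dots,L_{T_k}$. Castell, Guillotin-Plantard, P\`ene and Schapira proved that $\EE[\D^{-1/2}]$ is comparable to $\prod_j(T_j-T_{j-1})^{-3/4}$, uniformly in the times. Their results on the local time of random processes in random scenery rest on this estimate. We prove it by a second moment computation on the Fourier transform of $L_1$. The proof needs no Ray--Knight theorem, excursion theory or stochastic calculus, and no regularity of the local time. It gives the constant $C^k\sqrt{k!}$ in the upper bound, and it also applies to symmetric stable processes.
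\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and some earlier results}
Let $(S_n,n\ge0)$ be a random walk on $\ZZ$ whose steps are centered, have variance one and generate $\ZZ$. Let $(\xi_y,y\in\ZZ)$ be i.i.d.\ centered variables of variance one, independent of the walk. The sums $Z_n:=\xi_{S_0}+\dots+\xi_{S_{n-1}}$ form a {\it random walk in random scenery}. By the work of Kesten and Spitzer \cite{KS} and Borodin \cite{Bor}, $n^{-3/4}Z_{[nt]}$ converges in law to the {\it Brownian motion in random scenery}
$$\Delta_t:=\int_\RR L_t(x)\,d\beta_x .$$
Here $L$ is the local time of a standard Brownian motion $B$, and $\beta$ is a two-sided Brownian motion independent of $B$.

For $0=T_0<T_1<\dots<T_k$, put
$$\D_{T_1,\dots,T_k}:=\det\big(\langle L_{T_i},L_{T_j}\rangle\big)_{1\le i,j\le k}
\quad\text{and}\quad
\C_{T_1,\dots,T_k}:=\EE\big[\D_{T_1,\dots,T_k}^{-1/2}\big],$$
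the scalar product being that of $L^2(\RR)$. Given $B$, the vector $(\Delta_{T_1},\dots,\Delta_{T_k})$ is Gaussian, and the Gram matrix above is its covariance. So $(2\pi)^{-k/2}\C_{T_1,\dots,T_k}$ is the value of its density at the origin.

Castell, Guillotin-Plantard, P\`ene and Schapira \cite[Theorem 1]{CGPS} showed that $\C_{T_1,\dots,T_k}$ is comparable to $\prod_j(T_j-T_{j-1})^{-3/4}$, with constants depending only on $k$. From this and its proof they obtained a jointly H\"older continuous local time $\mathcal L$ for $\Delta$, and a local limit theorem for $Z$ at several times. The difficulty lies in the upper bound. Their proof passes from $L^2$ norms to pointwise values by H\"older continuity, finds a site where the local time is not too small, and applies the Ray--Knight theorem at a random time. It then needs a covering argument, estimates on squared Bessel processes, and excursion theory to remove the dependence created by the random time.

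The closest later work is that of P\`ene \cite{P}. She reduced the problem to the distance $d(L_1,V)$, in $L^2(\RR)$, from $L_1$ to a deterministic subspace $V$, and proved that
\begin{equation}\label{Pene}
\sup_{\dim V\le k}\EE\big[d(L_1,V)^{-1}\big]=k^{\frac12+o(1)}\quad\text{as }k\to\infty .
\end{equation}
Her upper bound is a more delicate version of the Ray--Knight argument. These are the only two proofs we know of.

\subsection{Statement of the results}
\subsubsection{The determinant estimate}
We prove the theorem of \cite{CGPS} in the following form, in which the dependence on $k$ is explicit.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that, for all $k\ge1$ and all $0=T_0<T_1<\dots<T_k$,
$$c^k\prod_{j=1}^k(T_j-T_{j-1})^{-3/4}\ \le\ \C_{T_1,\dots,T_k}\ \le\ C^k\sqrt{k!}\,\prod_{j=1}^k(T_j-T_{j-1})^{-3/4}.$$
\end{thm}

We keep P\`ene's reduction, whose short proof is included. What is new is the next bound and the way it is obtained.

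\begin{prop}\label{dist}
There is an absolute constant $A$ such that, for all $k\ge 1$, all subspaces $V\subset L^2(\RR)$ with $\dim V<k$, and all $\varepsilon>0$,
$$\PP\big(d(L_1,V)\le\varepsilon\big)\le A\,k\,\varepsilon^2 .$$
\end{prop}

This removes the $o(1)$ from the upper bound in \eqref{Pene}. Inserted in the moment formula of \cite[Theorem 3]{CGPS}, Theorem \ref{main} gives $\EE[\mathcal L_1(0)^k]\le C^k(k!)^{5/4}$ for another constant $C$, where \cite{P} has every exponent larger than $5/4$.

The idea is that $L_1$ is rough, but not in any direction chosen in advance. Restrict its Fourier transform to the frequencies in $[N,2N]$. After normalization, the squared norm of this function has mean of order $N$ and fluctuations of order at most $\sqrt N$, whereas its component along a fixed unit vector has a bounded second moment. A subspace of dimension much smaller than $N$ therefore misses most of it.

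Several ingredients have precedents. Second moments of the Fourier transform of the occupation measure go back to Berman \cite{Ber}. Our variance bound is an easy relative of the central limit theorem of Chen, Li, Marcus and Rosen \cite{CLMR} for $\int(L_1(x+h)-L_1(x))^2dx$. Estimating a random determinant through the concentration of the distance from a random vector to a fixed subspace is familiar from random matrix theory, see Tao and Vu \cite{TV}.

\subsubsection{Two complements}
Neither of the following statements is used in the proof of Theorem \ref{main}. It is remarked in \cite{CGPS} that the method of that paper does not readily extend to stable processes. For the determinant estimate, in the symmetric case, ours does.

\begin{thm}\label{stable}
Replace $B$ by a symmetric stable L\'evy process of index $\alpha\in(1,2]$. Then Theorem \ref{main} holds with $1-\frac1{2\alpha}$ in place of $\frac34$, with $(k!)^{(\alpha-1)/2}$ in place of $\sqrt{k!}$, and with constants depending only on the law of $B_1$.
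\end{thm}

The later sections of \cite{CGPS} use one more output of the Ray--Knight argument, namely Proposition 8 there. If It\^o's formula is allowed, our method recovers it as well, so that the Ray--Knight argument can be dropped from all the results of that paper.

\begin{prop}\label{eigen}
Let $B$ be a Brownian motion, and let $\mu$ be the smallest eigenvalue of the Gram matrix of the functions $(T_j-T_{j-1})^{-3/4}(L_{T_j}-L_{T_{j-1}})$, $1\le j\le k$. For all $k\ge1$ and $q>0$, $\EE[\mu^{-q}]$ is bounded uniformly in $T_1<\dots<T_k$.
\end{prop}

Section \ref{secmain} contains the whole proof of Theorem \ref{main}. Theorem \ref{stable} and Proposition \ref{eigen} are proved in Sections \ref{secstable} and \ref{seceigen}. Throughout, $(\F_t)$ is the filtration of $B$, $\|\cdot\|$ is the norm of $L^2(\RR)$, and $1/0=+\infty$.

\section{Proof of Theorem \ref{main}}\label{secmain}

We first deduce the theorem from Proposition \ref{dist}, following \cite[Section 2]{P}. Let $t_j:=T_j-T_{j-1}$, and let $V_j$ be the span of $L_{T_1},\dots,L_{T_{j-1}}$, with $V_1=\{0\}$. By Gram--Schmidt orthogonalization,
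$$\D_{T_1,\dots,T_k}^{1/2}=\prod_{j=1}^k d(L_{T_j},V_j)=\prod_{j=1}^k d(L_{T_j}-L_{T_{j-1}},V_j).$$
The map $U_jf(x):=t_j^{1/4}f(B_{T_{j-1}}+t_j^{1/2}x)$ is an isometry of $L^2(\RR)$. It sends $L_{T_j}-L_{T_{j-1}}$ to $t_j^{3/4}\ell_j$, where $\ell_j$ is the local time at time $1$ of the Brownian motion $s\mapsto t_j^{-1/2}(B_{T_{j-1}+t_js}-B_{T_{j-1}})$. Hence
\begin{equation}\label{product}
\D_{T_1,\dots,T_k}^{-1/2}=\prod_{j=1}^k t_j^{-3/4}\,d(\ell_j,U_jV_j)^{-1}.
\end{equation}
The function $\ell_j$ is $\F_{T_j}$-measurable, independent of $\F_{T_{j-1}}$, and distributed as $L_1$. The space $U_jV_j$ is spanned by $j-1$ functions which are $\F_{T_{j-1}}$-measurable. Therefore
$$\EE\big[d(\ell_j,U_jV_j)^{-1}\,\big|\,\F_{T_{j-1}}\big]=\Phi(U_jV_j),\quad\text{where }\ \Phi(V):=\EE\big[d(L_1,V)^{-1}\big].$$
For every $V$ we have $\Phi(V)\ge c:=\EE[\|L_1\|^{-1}]>0$. If $\dim V<j$, Proposition \ref{dist} gives
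\begin{equation}\label{Phi}
\Phi(V)=\int_0^\infty\PP\big(d(L_1,V)\le 1/u\big)\,du\le\int_0^\infty\min\big(1,Aj\,u^{-2}\big)\,du=2\sqrt{Aj}.
\end{equation}
Conditioning \eqref{product} successively on $\F_{T_{k-1}},\dots,\F_{T_0}$ proves both bounds of the theorem, with $C=2\sqrt A$. \hfill$\square$

\subsection{Proof of Proposition \ref{dist}.}
Write $\psi(\theta):=\theta^2/2$, so that $\EE[e^{i\theta B_t}]=e^{-t\psi(\theta)}$, and set
$$w(\theta):=\int_0^1e^{-t\psi(\theta)}\,dt,\qquad W:=\int_\RR w(\theta)\,d\theta=2\sqrt{2\pi}.$$
For $N\ge1$, let $I:=[N,2N]$ and $\lambda:=\psi(N)$. Then
\begin{equation}\label{band}
\tfrac12\le\lambda\le\psi(\theta)\le4\lambda\quad\text{for all }\theta\in I .
\end{equation}
Let $H$ be the complex Hilbert space $L^2(I)$. With $\widehat f(\theta):=\int e^{i\theta x}f(x)\,dx$, we define a random element $Y$ of $H$ by
$$Y(\theta):=\sqrt\lambda\;\widehat{L_1}(\theta)=\sqrt\lambda\int_0^1e^{i\theta B_s}\,ds,\qquad\theta\in I .$$
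We need three moment bounds, which are proved in the next subsection.

\begin{lem}\label{moments}
For every $N\ge1$,
\begin{itemize}
\item[(i)] $\EE\|Y\|_H^2\ge N/4$;
\item[(ii)] $\Var\big(\|Y\|_H^2\big)\le16\,WN$;
\item[(iii)] $\EE|\langle Y,f\rangle_H|^2\le2W$ for every deterministic unit vector $f\in H$.
\end{itemize}
\end{lem}

Let $f_1,\dots,f_m$, with $m<k$, be an orthonormal basis of the complex subspace of $H$ spanned by the restrictions $\widehat v|_I$, $v\in V$. By the theorems of Plancherel and Pythagoras, every $v\in V$ satisfies
$$2\pi\lambda\,\|L_1-v\|^2\ \ge\ \big\|Y-\sqrt\lambda\,\widehat v|_I\big\|_H^2\ \ge\ \|Y\|_H^2-\sum_{j=1}^m|\langle Y,f_j\rangle_H|^2 .$$
Taking the infimum over $v$, we find
\begin{equation}\label{split}
\PP\Big(2\pi\lambda\,d(L_1,V)^2\le\frac N{16}\Big)\le\PP\Big(\|Y\|_H^2\le\frac N8\Big)+\PP\Big(\sum_{j=1}^m|\langle Y,f_j\rangle_H|^2\ge\frac N{16}\Big).
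\end{equation}
By (i), (ii) and Chebyshev's inequality, the first term on the right is at most $2^{10}W/N$. By (iii) and Markov's inequality, the second is at most $32\,W(k-1)/N$. Thus
\begin{equation}\label{final}
\PP\Big(d(L_1,V)^2\le\frac N{32\pi\psi(N)}\Big)\le\frac{2^{10}\,Wk}{N}.
\end{equation}
This also holds for $0<N<1$, since the right side then exceeds $1$. As $\psi(N)=N^2/2$, the choice $N=1/(16\pi\varepsilon^2)$ gives the proposition with $A=2^{14}\pi W$. \hfill$\square$

\subsection{Proof of Lemma \ref{moments}.}
All integrands below are bounded, so Fubini's theorem applies freely. For (i) and (ii) we start from
\begin{equation}\label{square}
|Y(\theta)|^2=2\lambda\int_{0<s<t<1}\cos\big(\theta(B_t-B_s)\big)\,ds\,dt .
\end{equation}

\smallskip\noindent
(i) By \eqref{square} and \eqref{band}, for $\theta\in I$,
$$\EE|Y(\theta)|^2=2\lambda\int_0^1(1-u)e^{-u\psi(\theta)}du\ \ge\ 2\lambda\int_0^\infty(1-u)e^{-4\lambda u}du=\frac12-\frac1{8\lambda}\ \ge\ \frac14 .$$
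It remains to integrate over $I$.

\smallskip\noindent
(ii) Fix $\theta,\eta\in I$ and two intervals $[s,t],[s',t']\subset[0,1]$ with four distinct endpoints. Put $a:=\theta(B_t-B_s)$ and $b:=\eta(B_{t'}-B_{s'})$. If the intervals are disjoint, then $\Cov(\cos a,\cos b)=0$. Otherwise, call the endpoints $u_1<u_2<u_3<u_4$. The intersection is $[u_2,u_3]$, and each of $(u_1,u_2)$ and $(u_3,u_4)$ is covered by exactly one of the two intervals. So
$$a\pm b=\gamma\,(B_{u_2}-B_{u_1})+(\theta\pm\eta)(B_{u_3}-B_{u_2})+\gamma'\,(B_{u_4}-B_{u_3}),$$
with $|\gamma|,|\gamma'|\in\{\theta,\eta\}$. Since $\EE[\cos a]$ and $\EE[\cos b]$ are positive, independence of the increments and \eqref{band} give
\begin{align*}
\Cov(\cos a,\cos b)&\le\EE[\cos a\cos b]=\frac12\sum_\pm\EE[\cos(a\pm b)]\\
&\le\frac12\sum_\pm e^{-\lambda(u_2-u_1)}\,e^{-(u_3-u_2)\psi(\theta\pm\eta)}\,e^{-\lambda(u_4-u_3)}.
\end{align*}
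Integrating first in $u_1$ and $u_4$, we see that the integral of the last line over $0<u_1<\dots<u_4<1$ is at most $\frac12\lambda^{-2}\sum_\pm w(\theta\pm\eta)$. Each such quadruple comes from four ordered pairs of intersecting intervals, because $\{s,s'\}=\{u_1,u_2\}$ and $\{t,t'\}=\{u_3,u_4\}$. With the factor $(2\lambda)^2$ coming from \eqref{square}, this yields
$$\Cov\big(|Y(\theta)|^2,|Y(\eta)|^2\big)\le8\,\big(w(\theta+\eta)+w(\theta-\eta)\big).$$
Integration over $(\theta,\eta)\in I^2$ proves (ii).

\smallskip\noindent
(iii) For $s<t$ and $\theta,\eta\in I$, write $\theta B_s-\eta B_t=(\theta-\eta)B_s-\eta(B_t-B_s)$. Then
$$0\le\EE\big[e^{i\theta B_s-i\eta B_t}\big]\le e^{-s\psi(\theta-\eta)}\,e^{-\lambda(t-s)} .$$
The integral of the right side over $0<s<t<1$ is at most $w(\theta-\eta)/\lambda$, and the region $t<s$ is symmetric. Hence $\big|\EE\big[Y(\theta)\overline{Y(\eta)}\big]\big|\le2w(\theta-\eta)$, and
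\begin{align*}
\EE|\langle Y,f\rangle_H|^2&\le\int_{I^2}2\,|f(\theta)|\,|f(\eta)|\,w(\theta-\eta)\,d\theta\,d\eta\\
&\le\int_{I^2}\big(|f(\theta)|^2+|f(\eta)|^2\big)\,w(\theta-\eta)\,d\theta\,d\eta\ \le\ 2W .
\end{align*}
This proves the lemma, and completes the proof of Theorem \ref{main}. \hfill$\square$

\section{Proof of Theorem \ref{stable}}\label{secstable}

After multiplying $B$ by a constant, we may assume that $\EE[e^{i\theta B_t}]=e^{-t\psi(\theta)}$ with $\psi(\theta)=|\theta|^\alpha/2$. Then \eqref{band} still holds. We have $W\ge1$, because $w\ge1/2$ on $[-1,1]$, and $W$ is finite, because it is a multiple of $\int_0^1t^{-1/\alpha}dt$. Also $\EE|\int_0^1e^{i\theta B_s}ds|^2\le2w(\theta)$, so the occupation measure has a density $L_1\in L^2(\RR)$ almost surely.

The proofs of Lemma \ref{moments} and of \eqref{final} use only these facts and the independence and stationarity of the increments. They apply word for word, and the choice $N^{1-\alpha}=16\pi\varepsilon^2$ in \eqref{final} gives
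$$\PP\big(d(L_1,V)\le\varepsilon\big)\le A_\alpha\,k\,\varepsilon^{2/(\alpha-1)}\quad\text{whenever }\dim V<k .$$
Since $2/(\alpha-1)>1$, the computation \eqref{Phi} now gives $\Phi(V)\le C_\alpha\,j^{(\alpha-1)/2}$ for $\dim V<j$. Finally, the isometry $U_jf(x):=t_j^{1/(2\alpha)}f(B_{T_{j-1}}+t_j^{1/\alpha}x)$ yields \eqref{product} with $1-\frac1{2\alpha}$ in place of $\frac34$, and the conditioning is unchanged. \hfill$\square$

\section{Proof of Proposition \ref{eigen}}\label{seceigen}

We return to Brownian motion and to the notation of Section \ref{secmain}. The plan is to use higher moments in \eqref{split}. Fix $p\ge2$ and $N\ge1$. We write $|\cdot|_p$ for the norm of $L^p(\PP)$, and $C_p$ for constants depending only on $p$. We use the classical fact that $L^*:=\sup_xL_1(x)$ has finite moments of all orders \cite{BY}.

For $f\in H$ and $t\le1$, let
$$R_t(f):=\int_If(\theta)\int_0^te^{i\theta B_s}\,ds\,d\theta
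\quad\text{and}\quad g(x):=\int_I\frac{f(\theta)}{i\theta}\,e^{i\theta x}\,d\theta .$$
The function $g$ is smooth, and $\|g\|\le\sqrt{2\pi}\,\|f\|_H/N$. By It\^o's formula,
$$R_t(f)=\int_0^tg'(B_s)\,ds=2\int_0^{B_t}g(x)\,dx-2\int_0^tg(B_s)\,dB_s .$$
The first term on the right has modulus at most $2|B_t|^{1/2}\|g\|$. For the second, note that $\int_0^1|g(B_s)|^2ds\le L^*\|g\|^2$. The Burkholder--Davis--Gundy (BDG) inequality thus gives
\begin{equation}\label{R}
|R_t(f)|_p\le C_p\,\|f\|_H/N .
\end{equation}
In particular $\langle Y,f\rangle_H=\sqrt\lambda\,R_1(\bar f)$ has $L^p$ norm at most $C_p$ for every unit vector $f$.

Next we represent $\|Y\|_H^2$ by a stochastic integral, as Hu and Nualart \cite{HN} and Rosen \cite{R} do for the $L^2$ modulus of continuity of the local time. It\^o's formula gives
$$\int_s^1\cos\big(\theta(B_t-B_s)\big)dt=\frac2{\theta^2}\Big(1-\cos\big(\theta(B_1-B_s)\big)\Big)-\frac2\theta\int_s^1\sin\big(\theta(B_t-B_s)\big)dB_t .$$
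Insert this in \eqref{square} and integrate over $\theta\in I$. The integrands are bounded, so the stochastic Fubini theorem applies, and
$$\|Y\|_H^2=N-4\lambda\operatorname{Re}\widetilde R_1(\theta^{-2})-4\lambda\int_0^1\operatorname{Im}\widetilde R_t(\theta^{-1})\,dB_t .$$
Here $\widetilde R_t$ is defined like $R_t$, with $B_t-B_s$ in place of $B_s$. It is adapted, and for fixed $t$ it satisfies \eqref{R}, by time reversal. The functions $\theta^{-1}$ and $\theta^{-2}$ have norm at most $N^{-1/2}$ in $H$. So the BDG and Minkowski inequalities give
$$\big|\,\|Y\|_H^2-N\big|_p\le C_p\,\lambda N^{-3/2}\le C_p\sqrt N .$$

By Markov's inequality, the two terms on the right of \eqref{split} are now at most $C_pN^{-p/2}$ and $C_p(k/N)^{p/2}$. With $N=1/(16\pi\varepsilon^2)$, the case $N<1$ being again trivial, we obtain
$$\PP\big(d(L_1,V)\le\varepsilon\big)\le C_p\,k^{p/2}\varepsilon^p\quad\text{whenever }\dim V<k .$$
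As $p$ is arbitrary, every negative moment of $d(L_1,V)$ is bounded uniformly over such $V$.

Let $G$ be the Gram matrix in the statement of the proposition. By \eqref{product}, $\det G=\prod_jd(\ell_j,U_jV_j)^2$. The conditioning of Section \ref{secmain} then shows that every negative moment of $\det G$ is bounded uniformly in the times. So is every positive moment of $\tr G=\sum_j\|\ell_j\|^2$, since $\|L_1\|^2\le L^*$. The result follows from $\mu^{-1}\le(\tr G)^{k-1}/\det G$ and the Cauchy--Schwarz inequality. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BY} M. T. Barlow and M. Yor, \emph{Semi-martingale inequalities via the Garsia--Rodemich--Rumsey lemma, and applications to local times}, J. Funct. Anal. 49 (1982), 198--229.

\bibitem{Ber} S. M. Berman, \emph{Local times and sample function properties of stationary Gaussian processes}, Trans. Amer. Math. Soc. 137 (1969), 277--299.

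\bibitem{Bor} A. N. Borodin, \emph{A limit theorem for sums of independent random variables defined on a recurrent random walk}, Dokl. Akad. Nauk SSSR 246 (1979), 786--787.

\bibitem{CGPS} F. Castell, N. Guillotin-Plantard, F. P\`ene and B. Schapira, \emph{On the local time of random processes in random scenery}, Ann. Probab. 42 (2014), 2417--2453. Statement numbers refer to arXiv:1202.3251 (February 2012).

\bibitem{CLMR} X. Chen, W. V. Li, M. B. Marcus and J. Rosen, \emph{A CLT for the $L^2$ modulus of continuity of Brownian local time}, Ann. Probab. 38 (2010), 396--438.

\bibitem{HN} Y. Hu and D. Nualart, \emph{Stochastic integral representation of the $L^2$ modulus of Brownian local time and a central limit theorem}, arXiv:0908.2473 (2009).

\bibitem{KS} H. Kesten and F. Spitzer, \emph{A limit theorem related to a new class of self similar processes}, Z. Wahrsch. Verw. Gebiete 50 (1979), 5--25.

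\bibitem{P} F. P\`ene, \emph{Limit theorems for additive functionals of random walks in random scenery}, Electron. J. Probab. 26 (2021), 1--46; arXiv:2101.00890.

\bibitem{R} J. Rosen, \emph{A stochastic calculus proof of the CLT for the $L^2$ modulus of continuity of local time}, arXiv:0910.2922 (2009).

\bibitem{TV} T. Tao and V. Vu, \emph{On random $\pm1$ matrices: singularity and determinant}, Random Structures Algorithms 28 (2006), 1--23.

\end{thebibliography}

\end{document}
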